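\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\rm ext}}
\newcommand{\dd}{\,\mathsf d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{A Faber--Krahn inequality for the perturbed Robin bi-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Robin bi-Laplacian with tension $\tau>0$ and boundary parameter $\gamma>0$ on a bounded Lipschitz set in $\R^d$, $d\ge2$. We prove that the ball is the unique minimizer of the lowest eigenvalue at fixed volume whenever $\gamma\le\eps_d\tau^{3/2}$, where $\eps_d>0$ depends only on the dimension. No assumption is made on the size, convexity or topology of the set. The Bossel--Daners inequality, for every positive Robin parameter, is a limiting case. The proof is based on optimal transport. We also give a negative answer to a question of Lotoreichik on planar exterior domains of fixed perimeter: for weak attractive coupling and small tension, the proposed inequality is reversed for every obstacle other than the disk.
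\end{abstract}
\maketitle

\section{Introduction}

The Robin bi-Laplacian describes a plate whose edge rests on an elastic support. It was introduced by Chasman and Langford~\cite{CL20} and by Buoso and Kennedy~\cite{BK22}. For membranes, Bossel~\cite{B86} and Daners~\cite{D06} proved that an elastically supported ball has the lowest fundamental tone among all shapes of the same volume. For plates, it is known that balls are critical shapes~\cite{BK22}. Lotoreichik~\cite{L22} obtained an isoperimetric inequality in the exterior of convex planar sets, and pointed out that none was available for the lowest eigenvalue on bounded domains. The main purpose of this paper is to prove such an inequality.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz open set. For $\tau\ge0$ and $\gamma\in\R$, the perturbed Robin bi-Laplacian is the self-adjoint operator in $L^2(\Omega)$ associated with the form
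\begin{equation}\label{eq:form}
 H^2(\Omega)\ni u\mapsto\int_\Omega\big(|D^2u|^2+\tau|\nabla u|^2\big)\dd x+\gamma\int_{\p\Omega}u^2\dd\sigma .
\end{equation}
Here $|D^2u|$ is the Hilbert--Schmidt norm of the Hessian, and functions are real-valued. The operator acts as $\Delta^2-\tau\Delta$ and has compact resolvent~\cite[Sec.~2]{BK22}. We denote its eigenvalues by $\lambda_1^{\tau,\gamma}(\Omega)\le\lambda_2^{\tau,\gamma}(\Omega)\le\dots$

\begin{thm}\label{thm:main}
For every $d\ge2$ there is $\eps_d>0$ with the following property. Let $B\subset\R^d$ be a ball of radius $R$, let $\tau>0$, and assume that
\begin{equation}\label{eq:hyp}
 0<\gamma\le\eps_d\,\tau\max\big\{\sqrt\tau,\,R^{-1}\big\}.
\end{equation}
Then every bounded Lipschitz open set $\Omega\subset\R^d$ with $|\Omega|=|B|$ satisfies
\[
 \lambda_1^{\tau,\gamma}(\Omega)\ge\lambda_1^{\tau,\gamma}(B),
\]
with equality if, and only if, $\Omega$ is a ball. The eigenvalue $\lambda_1^{\tau,\gamma}(B)$ is simple and has a positive radial eigenfunction. Moreover, among such sets of volume $2|B|$, the eigenvalue $\lambda_2^{\tau,\gamma}$ is minimized by the disjoint union of two equal balls.
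\end{thm}

The condition $\gamma\le\eps_d\tau^{3/2}$ implies \eqref{eq:hyp} and involves only the material and the support. Under it the theorem holds for \emph{every} volume. The effective Robin parameter $\gamma R/\tau$ then ranges over all of $(0,\infty)$, from almost free to almost fixed edges. Also, for any $\alpha>0$ the choice $\gamma=\alpha\tau$ is admissible for large $\tau$, and $\tau^{-1}\lambda_1^{\tau,\alpha\tau}(\Omega)$ decreases to the lowest eigenvalue of the Robin Laplacian with parameter $\alpha$. Thus Theorem~\ref{thm:main} contains the Bossel--Daners inequality.

The usual proofs for membranes rely on rearrangement or reflection, and neither operation preserves $H^2$. We use instead a Brenier map $T$ from $\Omega$ to the ball, and apply the divergence theorem to a vector field $\Phi(T,u,\nabla u)$. This reduces the theorem to one pointwise inequality, which holds with equality along the ground state of the ball. The use of Brenier maps, and the exponent $d/(d-1)$ in our transported density, come from the work on Sobolev inequalities of Cordero-Erausquin, Nazaret and Villani~\cite{CNV04} and of Maggi and Villani~\cite{MV05}. The field $\Phi$ is a calibration in the spirit of~\cite{ABD03}. The new ingredients are a density adapted to the eigenvalue problem and a dependence of $\Phi$ on $\nabla u$ that accounts exactly for the bending energy. The eigenfunction on $\Omega$ is allowed to change sign.

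Our second result concerns the exterior $\Omega^\ext=\R^2\setminus\overline\Omega$ of a bounded simply-connected $C^2$ domain. For $\gamma<0$, the form \eqref{eq:form} on $\Omega^\ext$ has a negative lowest eigenvalue~\cite[Props.~2.4 and~2.5]{L22}. It is shown in~\cite{L22} that $\lambda_1^{\tau,\gamma}(\Omega^\ext)\le\lambda_1^{\tau,\gamma}(B^\ext)$ if $\Omega$ is convex, the curvature of $\p\Omega$ is at most that of $\p B$, and $B^\ext$ has a radial ground state. It is asked there whether the inequality holds under a perimeter constraint and without convexity. It does not, even for convex sets.

\begin{thm}\label{thm:ext}
Let $\Omega\subset\R^2$ be a bounded simply-connected $C^2$ domain other than a disk, and let $B$ be a disk of the same perimeter. There is $\gamma_0=\gamma_0(\Omega)<0$ such that, for all $\gamma\in(\gamma_0,0)$, the eigenvalue $\lambda_1^{0,\gamma}(B^\ext)$ has a radial eigenfunction and
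\[
 \lambda_1^{0,\gamma}(\Omega^\ext)>\lambda_1^{0,\gamma}(B^\ext).
\]
For each such $\gamma$ the strict inequality persists for all sufficiently small $\tau>0$.
\end{thm}

Some questions remain open. Theorem~\ref{thm:main} does not settle the minimization problem for all parameters: we do not know whether \eqref{eq:hyp} can be dropped, and the case $\tau=0$ is not covered. We have not computed $\eps_d$. In the exterior setting, the perimeter inequality may still be true for large tension.

Let us place these results in the literature. For clamped plates the ball minimizes the lowest eigenvalue in dimensions two and three, by Nadirashvili~\cite{N95} and Ashbaugh and Benguria~\cite{AB95}. Dimensions four and five are treated in the recent preprints~\cite{DSZ26,S26}. Freitas and Leylekian~\cite{FL25} consider clamped plates under tension, assuming that a ground state has one sign. For free plates under tension, Chasman~\cite{C11} proved that the ball maximizes the second eigenvalue, and~\cite{CL20} extends this to a restricted range of negative $\gamma$. To our knowledge, Theorem~\ref{thm:main} is the first Faber--Krahn inequality for the form \eqref{eq:form}. Theorem~\ref{thm:ext} contrasts with the Robin Laplacian, for which Krej\v{c}i\v{r}\'ik and Lotoreichik~\cite{KL18,KL20} showed that the exterior of the disk is the maximizer at fixed perimeter for every negative boundary parameter.

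In Section~\ref{sec:membrane} we prove a pointwise inequality associated with the Robin Laplacian in a ball. In Section~\ref{sec:ball} we compare the radial ground states of the plate and of the membrane. The calibration is constructed in Section~\ref{sec:cal}. Theorems~\ref{thm:main} and~\ref{thm:ext} are proved in Sections~\ref{sec:proof} and~\ref{sec:ext}.

\section{The Robin Laplacian in a ball}\label{sec:membrane}

Dilating $\Omega$ by $R^{-1}$ replaces $(\tau,\gamma)$ by $(\tau R^2,\gamma R^3)$ and multiplies the eigenvalues by $R^4$. Hence, until Section~\ref{sec:ext}, $B$ is the unit ball. Its points are denoted by $y$, and $r=|y|$. We put
\[
 n=d-1,\quad\eta=\frac1\tau,\quad\alpha=\frac\gamma\tau,\quad
 \theta=\min\{1,\alpha\},\quad\omega=\min\{1,\sqrt\eta\},\quad\delta=\theta\omega,
\]
and divide the form \eqref{eq:form} by $\tau$:
\[
 \mathcal E_\Omega[u]=\int_\Omega\big(\eta|D^2u|^2+|\nabla u|^2\big)\dd x+\alpha\int_{\p\Omega}u^2\dd\sigma .
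\]
Condition \eqref{eq:hyp} reads $\alpha\omega\le\eps$, where $\eps=\eps_d<1$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, and $\eps$ will be decreased finitely many times.

Let $j(\zeta)=\prod_{i\ge1}(1-\zeta/\zeta_i)$, where $\zeta_1<\zeta_2<\dots$ are the squares of the positive zeros of the Bessel function $J_{d/2-1}$. Then
\begin{equation}\label{eq:bessel}
 4\zeta j''+2dj'+j=0 .
\end{equation}
The function $j$ maps $(-\infty,\zeta_1]$ onto $[0,\infty)$ with $j'<0$. The function $Q=-j'/j=\sum_i(\zeta_i-\zeta)^{-1}$ is strictly increasing on $(-\infty,\zeta_1)$.

The ground state of the Robin Laplacian in $B$ with parameter $\alpha$ is $V=j(\lambda r^2)$, where $\lambda\in(0,\zeta_1)$ solves $2\lambda Q(\lambda)=\alpha$. On $[0,\zeta_1)$ we have $j\asymp1/Q\asymp\zeta_1-\zeta$. Therefore
\begin{equation}\label{eq:V}
 \lambda\asymp\theta,\qquad V(1)\asymp\frac1{1+\alpha},\qquad 1-r\lesssim V\le1,\qquad|\nabla V|\lesssim\theta .
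\end{equation}

For $u\ge0$, define $\zeta=\zeta(u)\le\zeta_1$ by $j(\zeta)=u$, and set
\[
 f=4\zeta j'^2+j^2,\qquad\mu=(\alpha^2+\lambda-n\alpha)V(1)^2,\qquad
 \phi_0(u)=\frac{\lambda f(\zeta(u))-\mu}{n}.
\]

\begin{lem}\label{lem:phi}
The following hold.
\begin{itemize}
\item[(i)] $\phi_0(u)\le\alpha u^2$, with equality only at $u=V(1)$. The function $\phi_0$ has a unique zero $u_0$, and $0<u_0<V(1)$. Also $0<\phi_0'\lesssim1+u$ and $\lambda\lesssim\mu\le\lambda$.
\item[(ii)] On $[0,2]$ we have $\phi_0'\asymp\theta$ and $|\phi_0^{(i)}|\lesssim\theta$ for $i=2,3,4$. Moreover, $\phi_0'(V)\,y=-2\nabla V$ and $\phi_0(V)\asymp\theta V$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:bessel}, $f'=-4nj'^2$. Hence
\begin{equation}\label{eq:phiprime}
 \phi_0'(u)=-4\lambda j'(\zeta)=4\lambda uQ(\zeta).
\end{equation}
The choice of $\mu$ gives $\phi_0(V(1))=\alpha V(1)^2$. The derivative of $\phi_0-\alpha u^2$ is $4\lambda u(Q(\zeta)-Q(\lambda))$, which changes sign from plus to minus at $u=V(1)$. This proves the upper bound and shows that $\phi_0(0)<0<\phi_0(V(1))$. The last two inequalities say that $\lambda f(\zeta_1)<\mu<\lambda f(\lambda)\le\lambda$, and $f(\zeta_1)>0$. The remaining claims follow from \eqref{eq:phiprime} and \eqref{eq:V}, since $\alpha V(1)^2\asymp\theta V(1)$.
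\end{proof}

Let $\phi=\phi_0$ on $(u_0,\infty)$, and let $\phi=\phi'=0$ on $(-\infty,u_0]$. We define
\[
 m(u)=\phi(u)^{d/n},\qquad\kappa(y)=\phi(V(y))\asymp\theta V(y).
\]
Since $\delta(1+\alpha)\le2\alpha\omega$, $\omega(1+\alpha)\le2$ and $\delta\le\theta$, our hypothesis implies that, everywhere in $\overline B$,
\begin{equation}\label{eq:small}
 \delta\lesssim\eps V,\qquad\theta\delta\lesssim\eps\kappa,\qquad\delta\lesssim\sqrt{\eps\kappa},\qquad\omega\lesssim V .
\end{equation}

The next proposition is the pointwise inequality behind the membrane case. It is essential that its constant does not depend on $\alpha$.

\begin{prop}\label{prop:K}
For $u\ge0$ and $y\in\overline B$, let
\[
 K(y,u)=\mu-\lambda u^2-\frac{r^2\phi'(u)^2}{4}+n\kappa\,\frac{m(u)}{m(V)} .
\]
Then $K(y,V)=0$, and
\begin{equation}\label{eq:K}
 K(y,u)\gtrsim\kappa\,\min\Big\{1,\Big(\frac uV-1\Big)^2\Big\}\Big(1+\frac{m(u)}{m(V)}\Big),
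 \qquad u^2\lesssim1+\frac{m(u)}{m(V)} .
\end{equation}
\end{prop}

\begin{proof}
For $u>u_0$ let $N=\phi'^2/m$. By \eqref{eq:phiprime},
\[
 n\phi=\frac{\zeta\phi'^2}{4\lambda}+\lambda u^2-\mu,\qquad\frac{d\zeta}{du}=-\frac{4\lambda}{\phi'} .
\]
Since $\zeta(V)=\lambda r^2$, it follows that
\begin{equation}\label{eq:Kint}
 \frac{K}{m(u)}=n\big(\kappa^{-1/n}-\phi(u)^{-1/n}\big)-\frac{N(u)}4\Big(r^2-\frac\zeta\lambda\Big)
 =\int_V^u\frac{N(t)-N(u)}{\phi'(t)}\dd t .
\end{equation}

We show that $N$ decreases. By \eqref{eq:bessel} and the monotonicity of $Q$,
\[
 fj''=2d(-j')^3+j(jj''-j'^2)\le2d(-j')^3 .
\]
As $\phi''=-4\lambda j''/j'$, we obtain
\[
 \frac{\phi\phi''}{\phi'^2}=\Big(1-\frac{\mu}{\lambda f}\Big)\frac{fj''}{4n(-j')^3}\le\frac d{2n}\Big(1-\frac\mu{\lambda f}\Big),
 \qquad\text{so}\qquad
 \frac{N'}N\le-\frac dn\,\frac{\mu}{\lambda f}\,\frac{\phi'}\phi<0 .
\]
For $u\le2$ we have $\mu/(\lambda f)\gtrsim1$. Thus, for $u_0<t_1<t_2\le2V$,
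\[
 1-\frac{N(t_2)}{N(t_1)}\gtrsim1-\frac{\phi(t_1)}{\phi(t_2)}\gtrsim\frac{t_2-t_1}{V}.
\]
Insert this in \eqref{eq:Kint} and use $mN=\phi'^2\asymp\theta^2$ and the monotonicity of $m$. This gives $K\gtrsim\theta(u-V)^2/V$ for $u_0<u\le2V$. In this range $m(u)\lesssim m(V)$, so the first bound in \eqref{eq:K} follows.

For $u\ge2V$, formula \eqref{eq:Kint} gives $K/m(u)\ge K(y,2V)/m(2V)\gtrsim\kappa/m(V)$. For $u\le u_0$ we have
\[
 K=\mu-\lambda u^2\ge K(y,u_0+)\gtrsim\kappa,
\]
because $V-u_0\asymp\kappa/\theta\asymp V$. Finally, the second bound in \eqref{eq:K} follows from $K(0,u)\ge0$ and $m(V)\le m(1)$.
\end{proof}

\section{The perturbed Robin bi-Laplacian in a ball}\label{sec:ball}

Let $\Lambda$ be the lowest eigenvalue of the restriction of $\mathcal E_B$ to radial functions. At this stage we do not claim that it is the lowest eigenvalue of $\mathcal E_B$.

For radial $U$ and $g$, put $b=-U'/r$ and $s=r^{-d}\int_0^rg(t)t^n\dd t$. Integration by parts gives
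\begin{align*}
 \frac{\mathcal E_B[U]}{|\p B|}&=\int_0^1(\eta b'^2+b^2)r^{d+1}\dd r+\eta b(1)^2+\alpha U(1)^2,\\
 \int_0^1gUr^n\dd r&=\int_0^1sb\,r^{d+1}\dd r+s(1)U(1).
\end{align*}
Let $\Delta_*=\p_r^2+\frac{d+1}r\p_r$ be the radial Laplacian in $\R^{d+2}$. The radial solution with load $g$ is therefore determined by
\begin{equation}\label{eq:radial}
 -\eta\Delta_*b+b=s,\qquad b'(1)+b(1)=0,\qquad\alpha U(1)=s(1).
\end{equation}
By the maximum principle, a nonnegative nontrivial load gives $b>0$ and $U>0$. The Perron--Frobenius theorem then shows that $\Lambda$ has a positive, radially decreasing eigenfunction $U\in C^\infty(\overline B)$.

From now on $b$ and $s$ refer to this $U$ and to $g=\Lambda U$. We also write
\[
 M=-D^2U=bI+\frac{b'}r\,y\otimes y,\qquad s_0=-\frac{V'}r .
\]
Then $\dv(sy)=\Lambda U$ and $\dv M=(\Delta_*b)\,y$.

\begin{lem}\label{lem:U}
Normalize $U$ by $U(1)=V(1)$. Then
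\begin{gather}
 |b|+|b'|\lesssim\theta,\qquad\eta\big(|b|+|b'|\big)\lesssim\delta\omega,\qquad
 \eta|DM|\lesssim\delta,\qquad\eta|My|\lesssim\delta(1-r),\label{eq:M}\\
 |U-V|+|\nabla U-\nabla V|\lesssim\delta,\qquad|\Lambda-\lambda|+|s-s_0|+|s'-s_0'|\lesssim\theta\delta .\label{eq:UV}
\end{gather}
\end{lem}

\begin{proof}
We first normalize by $U(0)=1$. The test functions $1$ and $1-r^2$ give $\Lambda\lesssim\theta$; here we use that $\alpha>1$ forces $\eta<1$. Since
\begin{equation}\label{eq:s}
 s(r)=\Lambda\int_0^1t^nU(rt)\dd t,\qquad s_0(r)=\lambda\int_0^1t^nV(rt)\dd t,
\end{equation}
we have $0<s\lesssim\theta$. The maximum principle gives $0<b\lesssim\theta$, and then $|s'|\lesssim\theta$.

\smallskip\noindent\emph{Step 1: the bounds \eqref{eq:M}.}
Let $w=b-s=\eta\Delta_*b$. We claim that $|w|\lesssim\delta$. Note that
\begin{equation}\label{eq:bprime}
 \eta b'(r)=r^{-d-1}\int_0^rt^{d+1}w(t)\dd t .
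\end{equation}
If $\eta\ge1$, then $\delta=\theta$ and the claim is clear. In this case \eqref{eq:bprime} and $b(1)=-b'(1)$ give $|b|+|b'|\lesssim\theta/\eta$.

Let $\eta<1$. As $\Delta_*s=-\Lambda b$, we have
\[
 |-\eta\Delta_*w+w|\lesssim\eta\theta,\qquad|w'(1)+w(1)|\lesssim\theta .
\]
The function $Y=\exp\frac{r^2-1}{4(d+2)\sqrt\eta}$ satisfies
\[
 \eta\Delta_*Y\le Y,\qquad\sqrt\eta\,Y'(1)\asymp1,\qquad\int_0^1Y\dd r\lesssim\sqrt\eta .
\]
By comparison, $|w|\lesssim\theta(\eta+\sqrt\eta\,Y)\lesssim\delta$. Now \eqref{eq:bprime} gives $|b'|\lesssim\theta$.

In both cases $\eta(|b'|/r+|b''|)\lesssim\delta$, which bounds $DM$. The last estimate in \eqref{eq:M} follows because $My=(b+rb')y$ vanishes at $r=1$.

\smallskip\noindent\emph{Step 2: comparison with the membrane.}
Multiply $\dv(sy)=\Lambda U$ by $V$ and $\dv(s_0y)=\lambda V$ by $U$, integrate, and subtract. The boundary terms cancel, and
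\[
 (\Lambda-\lambda)\int_0^1UVr^n\dd r=-\int_0^1s_0w\,r^{d+1}\dd r .
\]
The functions $U$ and $V$ are positive, equal to $1$ at the origin, and have gradients $O(1)$. Hence $|\Lambda-\lambda|\lesssim\theta\delta$. Next, $(U-V)'=-r(w+s-s_0)$. Together with \eqref{eq:s} and Gronwall's lemma, this yields \eqref{eq:UV}.

Finally, $s_0(1)=\alpha V(1)\asymp\theta$, so $U(1)/V(1)=s(1)/s_0(1)=1+O(\delta)$. Passing to the normalization $U(1)=V(1)$ therefore preserves all the estimates.
\end{proof}

\section{Construction of the calibration}\label{sec:cal}

We consider vector fields $\Phi(y,u,p)\in\R^d$ with $y\in\overline B$, $u\in\R$ and $p\in\R^d$. Subscripts denote partial derivatives, and $A^{\rm s}$ is the symmetric part of a matrix $A$. By \emph{the graph} we mean the set of points $(y,U(y),\nabla U(y))$.

\begin{prop}\label{prop:cal}
If $\eps$ is small enough, there are a constant $\tilde\mu>0$, a function $\tilde\kappa\in C^\infty(\overline B)$, and a field $\Phi=\phi(u)y+\Psi(y,u,p)$ with the following properties.
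\begin{itemize}
\item[(i)] $\Psi$ is smooth, has bounded derivatives, and vanishes for $u\le u_0$. Everywhere, $|\Phi|\le\alpha u_+^2$ and $\Phi_y^{\rm s}\ge0$.
\item[(ii)] On the graph $\Phi_p=-2\eta D^2U$. Moreover, $\int_B\tilde\kappa\dd y=\tilde\mu|B|$.
\item[(iii)] Let $\mathfrak m=m(u)/m(U(y))$. For $u>0$ the function
\[
 H=|p|^2-\Lambda u^2+\Phi_u\cdot p-\frac{|\Phi_p^{\rm s}|^2}{4\eta}
 +d\,(\mathfrak m\det\Phi_y^{\rm s})^{1/d}-\tilde\kappa\,\mathfrak m+\tilde\mu
\]
is nonnegative, and it vanishes only on the graph.
\end{itemize}
\end{prop}

\begin{proof}
\noindent\emph{Step 1: definition of the field.}
Set
\[
 a_1=2s-\phi'(U),\qquad
 a_0(r)=\int_r^1\big[ta_1b+2\eta(2bb'+tb'^2)\big]\dd t,\qquad
 \tilde\kappa=\phi(U)+a_0+2\eta b^2 .
\]
These are smooth radial functions on $\overline B$. We have $\phi'(V)=2s_0$ and $s(1)=s_0(1)$, so $a_0(1)=a_1(1)=0$. Lemmas~\ref{lem:phi} and~\ref{lem:U}, together with \eqref{eq:small}, give
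\begin{equation}\label{eq:a}
 |a_i'|\lesssim\theta\delta,\qquad|a_i|\lesssim\theta\delta(1-r),\qquad
 |\phi(U)-\kappa|+|\tilde\kappa-\kappa|\lesssim\eps\kappa .
\end{equation}

For fixed $y$ we use the scaled variables $X=(\xi,q)\in\R\times\R^d$ defined by
\[
 u=U+V\xi,\qquad p=\nabla U+\sqrt\kappa\,q .
\]
The graph is $X=0$. Since $|U-V|\lesssim\eps V$, there is $\xi_*\in(0,\frac14)$, depending only on $d$, such that $\phi(u)\asymp\kappa$ on \emph{the strip} $|\xi|\le\xi_*$.

Fix smooth cut-off functions $\chi_1(\xi)$ and $\chi_2(q)$, equal to $1$ near the origin and supported in $|\xi|<\xi_*$ and $|q|<1$. Define the scalar $Z_1$, the vector $Z_2$ and the field $\Phi$ by
\[
 Z_1=\chi_1\frac{a_0+a_1(u-U)}{\phi(u)},\qquad
 Z_2=2\eta\chi_1\chi_2\frac{M(p-\nabla U)}{\phi(u)},\qquad
 \Phi=\phi(u)\,\frac{(1+Z_1)y+Z_2}{\sqrt{1+|Z_2|^2}} .
\]
Outside the strip $Z_1$ and $Z_2$ are zero, so $\Psi=0$ there.

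\smallskip\noindent\emph{Step 2: estimates on the field.}
Let $\|\cdot\|_i$ be the $C^i$ norm with respect to $X$ on the strip, for fixed $y$. Let $\tilde\p_y$ denote differentiation in $y$ with $X$ fixed. By Lemma~\ref{lem:phi},
\[
 \|\phi(u)/\kappa\|_3\lesssim1,\qquad\|\tilde\p_y\phi(u)\|_3+|\nabla\kappa|\lesssim\kappa/V .
\]
Using \eqref{eq:a}, \eqref{eq:M} and \eqref{eq:small}, we get
\[
 \|Z_1\|_3\lesssim\delta\lesssim\eps V,\qquad
 \|Z_2\|_3\lesssim\frac{\eta|M|}{\sqrt\kappa}\lesssim\frac{\delta\omega}{\sqrt\kappa}\lesssim\sqrt\eps\,V,
\]
\[
 \|\tilde\p_yZ_1\|_3\lesssim\frac{\theta\delta}\kappa\lesssim\eps,\qquad
 \|\tilde\p_yZ_2\|_3\lesssim\frac{\delta+\delta\omega/V}{\sqrt\kappa}\lesssim\sqrt\eps .
\]
Hence $\|\Psi\|_3\lesssim\sqrt\eps\,\kappa V$ and $\|\tilde\p_y\Psi\|_3\lesssim\sqrt\eps\,\kappa$.

We return to the variables $(y,u,p)$. For fixed $(u,p)$ and $|q|\le1$, the $y$-derivatives of $\xi$ and $q$ are affine in $X$ with coefficients $O(1/V)$. For $|q|\ge1$ the field does not depend on $q$. In addition, only $Z_2$ depends on $p$. Therefore
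\begin{equation}\label{eq:Psi}
 \|\Psi_y\|_2+\|\Psi_u\|_2\lesssim\sqrt\eps\,\kappa,\qquad
 \eta^{-1}\|\Psi_p\|_2^2\lesssim\eta|M|^2\lesssim\eps\kappa .
\end{equation}
In particular, $\Phi_y^{\rm s}=\phi(u)I+\Psi_y^{\rm s}\ge0$.

Since $M$ is symmetric, \eqref{eq:a} and the last bound in \eqref{eq:M} also give $|Z_1|+|y\cdot Z_2|\lesssim\sqrt\eps\,(1-r)$. Consequently,
\[
 |(1+Z_1)y+Z_2|^2\le r^2+O\big(\sqrt\eps\,(1-r)\big)+|Z_2|^2\le1+|Z_2|^2 .
\]
Thus $|\Phi|\le\phi(u)\le\alpha u_+^2$, and (i) is proved.

\smallskip\noindent\emph{Step 3: exact identities on the graph.}
Near the graph,
\[
 \Phi=\big(\phi(u)+a_0+a_1(u-U)\big)y+2\eta M(p-\nabla U)+\text{terms quadratic in }p-\nabla U .
\]
We have $\nabla U=-by$ and $M^2=b^2I+(2bb'/r+b'^2)\,y\otimes y$. So on the graph
\begin{equation}\label{eq:graph}
\begin{gathered}
 \Phi_u=2sy,\qquad\Phi_p=2\eta M,\\
 \Phi_y=(\phi(U)+a_0)I+\Big(\frac{a_0'}r+a_1b\Big)y\otimes y+2\eta M^2=\tilde\kappa I .
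\end{gathered}
\end{equation}
The last equality is the reason for the choice of $a_0$. At $r=1$ we also have $\Phi=\alpha U(1)^2y$ on the graph.

For symmetric matrices $A$, define
\[
 \mathcal L(y,u,p,A)=\eta|A|^2+|p|^2-\Lambda u^2+\tr\Phi_y+\Phi_u\cdot p+\Phi_p:A .
\]
On the $2$-jet of a function $u(y)$, the last three terms add up to $\dv[\Phi(y,u,\nabla u)]$. By \eqref{eq:graph}, the derivative of $\mathcal L$ at the jet of $U$, in the direction of the jet of a smooth function $v$, is
\begin{multline*}
 -2\eta M:D^2v-2by\cdot\nabla v-2\Lambda Uv+\dv\big(2svy+2\eta M\nabla v\big)\\
 =2\big(s-b+\eta\Delta_*b\big)\,y\cdot\nabla v=0 .
\end{multline*}
The last equality is \eqref{eq:radial}. The jet of $v$ at a point is arbitrary, so $\mathcal L$ is stationary in $(u,p,A)$ at $(U,\nabla U,D^2U)$.

Let $\mathcal L_*(y)$ be the value of $\mathcal L$ there. By stationarity, only the explicit dependence on $y$ contributes to the gradient of $\mathcal L_*$. Hence
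\[
 \p_i\mathcal L_*=\dv\big[\Phi_{y_i}(y,U,\nabla U)\big]=\dv(\tilde\kappa e_i)=\p_i\tilde\kappa .
\]
We define $\tilde\mu$ to be the constant $\tilde\kappa-\mathcal L_*$. The divergence theorem gives
\[
 \int_B\mathcal L_*\dd y=\mathcal E_B[U]-\Lambda\int_BU^2\dd y=0,
\]
and (ii) follows.

At $X=0$ we have $\mathfrak m=1$ and $\Phi_y=\tilde\kappa I$. Therefore
\[
 d(\mathfrak m\det\Phi_y^{\rm s})^{1/d}-\tilde\kappa\mathfrak m=\tr\Phi_y-\tilde\kappa+o(|X|)\qquad\text{as }X\to0 .
\]
Thus $H=\min_A\mathcal L-\tilde\kappa+\tilde\mu+o(|X|)$, and for $X=0$ the minimum is attained at $A=D^2U$. We conclude that
\begin{equation}\label{eq:crit}
 H=0\quad\text{and}\quad\nabla_XH=0\qquad\text{at }X=0 .
\end{equation}

\smallskip\noindent\emph{Step 4: positivity.}
We compare $H$ with
\[
 H_0=\big|p+\tfrac12\phi'(u)y\big|^2+K(y,u).
\]
This function vanishes at the point $X_0$ given by $(u,p)=(V,\nabla V)$. By \eqref{eq:UV} and \eqref{eq:small}, $|X_0|\lesssim\sqrt\eps$. On the strip,
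\[
 \frac{p+\frac12\phi'(u)y}{\sqrt\kappa}=q-q_0+\frac{(\phi'(u)-\phi'(V))\,y}{2\sqrt\kappa},\qquad X_0=(\xi_0,q_0),
\]
and the last term is $O(|\xi-\xi_0|)$. Proposition~\ref{prop:K} therefore gives
\begin{equation}\label{eq:H0}
 H_0\gtrsim\kappa|X-X_0|^2\ \ \text{on the strip},\qquad
 H_0\gtrsim\kappa\Big(1+\frac{m(u)}{m(V)}\Big)\ \ \text{outside it}.
\end{equation}
By Lemma~\ref{lem:phi}\,(ii), the third derivatives of $H_0$ in $X$ are $O(\kappa)$ on the part of the strip where $|q|\le1$. It follows that $D_X^2H_0\gtrsim\kappa I$ on a ball $|X|\le\varrho$, where $\varrho\in(0,\xi_*)$ depends only on $d$.

Using $\phi(u)\mathfrak m^{1/d}=\phi(U)\mathfrak m$, we write $H-H_0=\tilde\mu-\mu+\mathcal R$, where
\begin{align*}
 \mathcal R={}&(\lambda-\Lambda)u^2+\Psi_u\cdot p-\frac{|\Psi_p^{\rm s}|^2}{4\eta}
 +d\big[(\det\Phi_y^{\rm s})^{1/d}-\phi(u)\big]\mathfrak m^{1/d}\\
 &+\Big[\big(d\,\phi(U)-\tilde\kappa\big)\frac{m(V)}{m(U)}-n\kappa\Big]\frac{m(u)}{m(V)} .
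\end{align*}
The last square bracket is $O(\eps\kappa)$ by \eqref{eq:a}, and $|\lambda-\Lambda|\lesssim\eps\kappa$. Combining this with \eqref{eq:Psi} and the second bound in \eqref{eq:K}, we find
\[
\begin{aligned}
 |D_X^2\mathcal R|&\lesssim\sqrt\eps\,\kappa&&\text{for }|X|\le\varrho,\\
 |\mathcal R|&\lesssim\sqrt\eps\,\kappa\,(1+|X|)&&\text{on the strip},\\
 |\mathcal R|&\lesssim\eps\kappa\big(1+m(u)/m(V)\big)&&\text{outside the strip}.
\end{aligned}
\]
Now evaluate $H-H_0$ at $r=1$ and $X=0$, where $H=0$ and $H_0=O(\eps\kappa(1))$. This gives
\[
 |\tilde\mu-\mu|\lesssim\sqrt\eps\,\kappa(1)\le\sqrt\eps\,\kappa .
\]
In particular $\tilde\mu>0$, since $\mu\asymp\theta$.

For small $\eps$, the function $H$ is thus strictly convex on $|X|\le\varrho$. By \eqref{eq:crit}, it is positive there except at $X=0$. For $|X|\ge\varrho$, the lower bounds \eqref{eq:H0} dominate $|\tilde\mu-\mu|+|\mathcal R|$, so $H>0$. This proves (iii).
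\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the theorem of Brenier and McCann in the following form; see~\cite[Thms.~2.12 and~4.8]{V03}. Let $g_0,g_1\in L^1(\R^d)$ be nonnegative, compactly supported and of equal positive mass, with $g_1$ supported in $\overline B$. There is a convex function $\psi$ on $\R^d$ with $|\nabla\psi|\le1$ such that $T=\nabla\psi$ pushes $g_0\dd x$ forward to $g_1\dd y$. Moreover,
\[
 g_0=g_1(T)\det D^2\psi\qquad\text{a.e.\ on }\{g_0>0\},
\]
where $D^2\psi$ is the absolutely continuous part of the distributional Hessian.

\smallskip\noindent\emph{Step 1: an inequality for the positive part.}
Let $\Omega$ be any bounded Lipschitz open set. Let $u\in H^2(\Omega)$ be such that $\Omega_+=\{u>0\}$ has measure $0<|\Omega_+|\le|B|$. We claim that
\begin{equation}\label{eq:D}
 \mathcal D[u]:=\int_{\Omega_+}\big(\eta|D^2u|^2+|\nabla u|^2-\Lambda u^2\big)\dd x+\alpha\int_{\p\Omega}u_+^2\dd\sigma\ge0 .
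\end{equation}

The function $m$ is continuous and nondecreasing, and it tends to infinity by \eqref{eq:K}. It satisfies $m(u)\le(\alpha u_+^2)^{d/n}$, and $u\in L^{2d/n}(\Omega)$. After multiplying $u$ by a positive constant, we may therefore assume that
\[
 \int_\Omega m(u)\dd x=\int_Bm(U)\dd y .
\]
Let $T=\nabla\psi$ transport $m(u)1_\Omega\dd x$ to $m(U)1_B\dd y$. Let $\psi_i$ be standard mollifications of $\psi$, and $T_i=\nabla\psi_i$. Then $|T_i|\le1$ and $DT_i\ge0$. Moreover, $T_i\to T$ and $DT_i\to D^2\psi$ almost everywhere.

The field $\Phi(T_i,u,\nabla u)$ belongs to $W^{1,1}(\Omega)$, vanishes outside $\Omega_+$, and is bounded in norm by $\alpha u_+^2$. By the divergence theorem,
\[
 \alpha\int_{\p\Omega}u_+^2\dd\sigma\ge\int_{\Omega_+}\big(\Phi_y:DT_i+\Phi_u\cdot\nabla u+\Phi_p:D^2u\big)\dd x .
\]
The first term of the integrand is nonnegative, so Fatou's lemma applies to it. The other two converge by dominated convergence. Hence the inequality holds with $T$ and $D^2\psi$ in place of $T_i$ and $DT_i$.

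Where $m(u)>0$ we have $\det D^2\psi=m(u)/m(U(T))=\mathfrak m$. The arithmetic--geometric mean inequality then gives
\[
 \Phi_y:D^2\psi\ge d\,(\mathfrak m\det\Phi_y^{\rm s})^{1/d},
\]
and this is trivially true where $m(u)=0$. By the transport condition and Proposition~\ref{prop:cal}\,(ii),
\[
 \int_{\Omega_+}\tilde\kappa(T)\,\mathfrak m\dd x=\int_B\tilde\kappa\dd y=\tilde\mu|B| .
\]
Completing the square in $D^2u$, we arrive at
\begin{equation}\label{eq:final}
 \mathcal D[u]\ge\int_{\Omega_+}\Big(\eta\Big|D^2u+\frac{\Phi_p^{\rm s}}{2\eta}\Big|^2+H(T,u,\nabla u)\Big)\dd x+\tilde\mu\big(|B|-|\Omega_+|\big).
\end{equation}
Every term on the right is nonnegative, which proves \eqref{eq:D}.

\smallskip\noindent\emph{Step 2: the lowest eigenvalue.}
Let $|\Omega|=|B|$ and $u\in H^2(\Omega)$. Both $\nabla u$ and $D^2u$ vanish a.e.\ on $\{u=0\}$. Therefore
\begin{equation}\label{eq:split}
 \mathcal E_\Omega[u]-\Lambda\int_\Omega u^2\dd x=\mathcal D[u]+\mathcal D[-u]\ge0 .
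\end{equation}
Thus $\lambda_1^{\tau,\gamma}(\Omega)\ge\tau\Lambda$. Applying this to $\Omega=B$ shows that $\tau\Lambda=\lambda_1^{\tau,\gamma}(B)$, with eigenfunction $U$.

\smallskip\noindent\emph{Step 3: the case of equality.}
Suppose that $\lambda_1^{\tau,\gamma}(\Omega)=\tau\Lambda$. Let $u$ be a ground state with $u_+\ne0$, normalized as in Step~1. Then $\mathcal D[u]=0$. By \eqref{eq:final} and Proposition~\ref{prop:cal}, we have $u>0$ a.e., and
\[
 u=U(T),\qquad\nabla u=(\nabla U)(T),\qquad D^2u=(D^2U)(T)\qquad\text{a.e.\ in }\Omega .
\]
Since $m(u)=m(U(T))>0$, the map $T$ pushes Lebesgue measure on $\Omega$ to Lebesgue measure on $B$. So the volume integral in $\mathcal D[u]$ equals that in $\mathcal D[U]$, and consequently
\[
 \int_{\p\Omega}u^2\dd\sigma=U(1)^2|\p B| .
\]
But $u=U(T)\ge U(1)$ in $\Omega$, and hence also on $\p\Omega$. Thus $|\p\Omega|\le|\p B|$, and $\Omega$ is a ball by the isoperimetric inequality. We have also shown that every ground state has one sign, so the eigenvalue is simple.

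\smallskip\noindent\emph{Step 4: the second eigenvalue.}
Let $|\Omega|=2|B|$, and let $u_1,u_2$ be the first two orthonormal eigenfunctions. Put $u_\vartheta=u_1\cos\vartheta+u_2\sin\vartheta$. The two sets of angles
\[
 \big\{\vartheta:|\{u_\vartheta>0\}|>|B|\big\},\qquad\big\{\vartheta:|\{u_\vartheta<0\}|>|B|\big\}
\]
are disjoint, open by Fatou's lemma, and exchanged by $\vartheta\mapsto\vartheta+\pi$. They cannot cover the circle. For an angle in neither set, Step~1 applies to both $\pm u_\vartheta$, so \eqref{eq:split} holds for $u_\vartheta$. Hence $\lambda_2^{\tau,\gamma}(\Omega)\ge\tau\Lambda$, which is the second eigenvalue of two disjoint copies of $B$. \qed

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Let $B$ have radius $R$, and let $L=2\pi R$ be the common perimeter. Translate $\Omega$ and $B$ so that the centroids of their boundaries are at the origin. In this section, implicit constants may depend on $\Omega$ and on the auxiliary functions $W$ and $v$ chosen below, but not on the small parameter $k>0$. We put $t=\frac1{8\pi}\log\frac1k$ and
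\[
 E_k[u]=\int_{\Omega^\ext}\big(|D^2u|^2+k^2u^2\big)\dd x,\qquad
 \mathcal C_k(\Omega)=\sup_{u\ne0}\frac{\int_{\p\Omega}u^2\dd\sigma}{E_k[u]},\qquad
 \bar u=\frac1L\int_{\p\Omega}u\dd\sigma .
\]
For $\gamma<0$, the min-max principle shows that $\lambda_1^{0,\gamma}(\Omega^\ext)\ge-k^2$ if, and only if, $|\gamma|\,\mathcal C_k(\Omega)\le1$. We shall prove that $\mathcal C_k(\Omega)<\mathcal C_k(B)$ for small $k$.

Let $G\in H^2(\R^2)$ be the fundamental solution of $\Delta^2+k^2$. By scaling, and since its singular part is $\frac1{8\pi}|x|^2\log|x|$,
\begin{equation}\label{eq:G}
 G(0)=\frac1{8k},\qquad G=G(0)+O(t),\qquad D^2G=-tI+O\big(1+\big|\log|x|\big|\big)
\end{equation}
on bounded sets.

\smallskip\noindent\emph{Step 1: a vector field of small energy.}
Let $F(z)=az+\sum_{i\ge0}c_iz^{-i}$, with $a>0$, map $\{|z|>1\}$ conformally onto $\Omega^\ext$. Then
\[
 2\pi a=\Big|\int_0^{2\pi}F'(e^{i\vartheta})\dd\vartheta\Big|<L,
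\]
the inequality being strict because $F'$ is not constant. Hence $a<R$.

Define $W_0(x)=x-c_0$ in $\Omega$, and $W_0(F(z))=a/\bar z+\sum_{i\ge1}c_iz^{-i}$ for $|z|>1$. The two definitions agree on $\p\Omega$. By conformal invariance and the area formula $|\Omega|=\pi(a^2-\sum i|c_i|^2)$,
\[
 \int_{\R^2}|DW_0|^2\dd x=2|\Omega|+2\pi\Big(a^2+\sum_{i\ge1}i|c_i|^2\Big)=4\pi a^2 .
\]
This computation is classical; compare the theory of polarization in~\cite{PS51}. Since $W_0=O(1/|x|)$, we can cut it off far away. We obtain a compactly supported $W\in H^1(\R^2;\R^2)$ with
\begin{equation}\label{eq:W}
 DW=I\ \text{ in }\Omega,\qquad\int_{\R^2}|DW|^2\dd x<4\pi R^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound for $\Omega$.}
Fix a disk $D$ centred at the origin and containing $\overline\Omega$, and let $A=D\setminus\overline\Omega$. Extend $u\in H^2(\Omega^\ext)$ into $\Omega$ by a bounded operator $H^2(A)\to H^2(D)$ that preserves affine functions. We denote the extension again by $u$. Poincar\'e's inequality on $A$ and the choice of the origin give
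\begin{equation}\label{eq:ext}
 \|D^2u\|_{L^2(\Omega)}+|\bar u-u(0)|\lesssim\|D^2u\|_{L^2(A)},\qquad
 \|u\|_{L^2(\Omega)}\lesssim\|u\|_{L^2(A)}+\|D^2u\|_{L^2(A)} .
\end{equation}

Let $\mathsf N=D^2G+t\cof DW$. The rows of a cofactor matrix are divergence-free, so $\int_{\R^2}\cof DW:D^2h\dd x=0$ for all $h\in H^2(\R^2)$. Therefore
\begin{gather*}
 u(0)=\int_{\R^2}\big(\mathsf N:D^2u+k^2Gu\big)\dd x,\\
 \int_{\R^2}\big(|\mathsf N|^2+k^2G^2\big)\dd x=\frac1{8k}+t^2\int_{\R^2}|DW|^2\dd x .
\end{gather*}
By \eqref{eq:G} and \eqref{eq:W}, the pair $(\mathsf N,kG)$ has $L^2$ norm $O(1)$ on $\Omega$. Let $n_1=O(t)$ and $n_2$ be its norms on $A$ and on $\R^2\setminus D$. Let $e_1^2$ and $e_2^2$ be the contributions of these two sets to $E_k[u]$. By \eqref{eq:ext},
\[
 |\bar u|\le\big(n_1+O(1)\big)e_1+n_2e_2,
 \qquad\text{so}\qquad
 \bar u^2\le\big(n_1^2+n_2^2+O(t)\big)E_k[u] .
\]

For $h\in L^2(\R^2)$ supported in $D$ we have $\|\hat h\|_\infty\lesssim\|h\|_2$, and hence
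\[
 \int_{\R^2}\frac{|\hat h(\xi)|^2}{|\xi|^2+k}\dd\xi\lesssim t\|h\|_2^2 .
\]
By duality, interpolation and \eqref{eq:ext},
\[
 \|\nabla u\|_{L^2(D)}^2\lesssim t\int_{\R^2}\big(|D^2u|^2+k|\nabla u|^2\big)\dd x\lesssim tE_k[u].
\]
The trace and Poincar\'e inequalities now give
\begin{equation}\label{eq:var}
 \int_{\p\Omega}(u-\bar u)^2\dd\sigma\lesssim tE_k[u] .
\end{equation}
Combining these bounds,
\begin{equation}\label{eq:upper}
 \frac{\mathcal C_k(\Omega)}L\le\frac1{8k}+t^2\int_{\R^2}|DW|^2\dd x+O(t).
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound for the disk.}
Now let $E_k$ and $\bar u$ refer to $B$. Let $v\in C_0^\infty(\R^2)$ be radial with $v'(R)=-R$, and take $u=G+tv$. By \eqref{eq:G} and the definition of $G$,
\begin{gather*}
 \bar u=G(0)+O(t),\qquad E_k[G]=G(0)-2\pi R^2t^2+O(t),\\
 E_k[G,v]=t\int_B\Delta v\dd x+O(1)=-2\pi R^2t+O(1).
\end{gather*}
Since $\mathcal C_k(B)/L\ge\bar u^2/E_k[u]\ge2\bar u-E_k[u]$, it follows that
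\begin{equation}\label{eq:lower}
 \frac{\mathcal C_k(B)}L\ge\frac1{8k}+t^2\Big(6\pi R^2-\int_{B^\ext}|D^2v|^2\dd x\Big)+O(t).
\end{equation}
Choose $v=-R^2\log|x|$ on $B^\ext$, cut off at a large radius. Then $\int_{B^\ext}|D^2v|^2\dd x$ is as close to $2\pi R^2$ as we wish. In view of \eqref{eq:W}, \eqref{eq:upper} and \eqref{eq:lower}, we obtain $\mathcal C_k(\Omega)<\mathcal C_k(B)$ for all small $k$.

\smallskip\noindent\emph{Step 4: conclusion.}
Write $\lambda_1^{0,\gamma}(\Omega^\ext)=-k^2$. Each $\mathcal C_k(\Omega)$ is finite, so $k\to0$ as $\gamma\to0^-$. Testing with the ground state gives $|\gamma|\,\mathcal C_k(\Omega)\ge1$. Hence $|\gamma|\,\mathcal C_k(B)>1$ for small $|\gamma|$, which means that $\lambda_1^{0,\gamma}(B^\ext)<-k^2$.

Next, let $u$ be a ground state for $B^\ext$, and now write its eigenvalue as $-k^2$. Again $k\to0$ as $\gamma\to0^-$. We have $|\gamma|\,\mathcal C_k(B)\le1$, so $|\gamma|\lesssim k$ by \eqref{eq:lower}. If $\bar u=0$, then \eqref{eq:var}, which is also valid for the disk, would give
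\[
 E_k[u]=|\gamma|\int_{\p B}u^2\dd\sigma\lesssim kt\,E_k[u].
\]
This is impossible for small $k$. Thus $\bar u\ne0$, and the average of $u$ over rotations is a radial ground state.

Finally, $\lambda_1^{\tau,\gamma}(\Omega^\ext)\ge\lambda_1^{0,\gamma}(\Omega^\ext)$, while $\lambda_1^{\tau,\gamma}(B^\ext)\to\lambda_1^{0,\gamma}(B^\ext)$ as $\tau\to0^+$ by the min-max principle. So the strict inequality persists for small $\tau>0$. \qed

\end{document}
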